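\documentclass[a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{propn}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand\B{\mathbb{B}}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\tn{\otimes}
\newcommand\Int{\operatorname{Int}}
\newcommand\Map{\operatorname{Map}}

\title{Products of Linked Objects are Biproducts\\ in a Compact Closed Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A product in a compact closed category, finite or infinite, is a biproduct if and
only if each factor admits a map to every other. No zero object, zero maps or
further products need be assumed. The result extends to traced categories, and it
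leads to a classification of the idempotent complete compact closed categories with
binary products.
\end{abstract}

\section{Introduction}
Houston \cite{Houston} proved that a compact closed category with finite products
has finite biproducts. Garner and Sch\"appi \cite{GS} then showed that a monoidal
category whose finite coproducts are preserved by tensoring on one side has finite
biproducts exactly when $0$ and $I+I$ have duals on the appropriate side. Zeki\'c
\cite{Zekic} gave an elementary proof of a slight generalisation of their criterion,
together with an analogue for infinite biproducts, and Campion \cite{Campion} used
Houston's theorem in splitting monoidal $\infty$-categories with duals and finite
colimits.

These results concern categories that turn out to be semi-additive as a whole, and a
compact closed category with binary products need not be one of them. Houston records
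Hasegawa's example of the ordered group $\Z$, and observes that it may be multiplied
by $\mathrm{Rel}$ to give others. Here we determine, one product at a time and in an
arbitrary compact closed category, which products are biproducts. Call a family of
objects $(A_j)_{j\in J}$ \emph{linked} if there is a map $A_i\to A_j$ for all $i$ and
$j$. The summands of a biproduct are clearly linked, and this is the only obstruction:

\medskip\noindent\textbf{Theorem~\ref{main}.} \emph{Let $\C$ be a compact closed
category, or any monoidal category in which every object has a dual on one fixed
side. A product or coproduct in $\C$, indexed by any set, is a biproduct if and only
if the family of its factors is linked.}\medskip

Since the theorem asks for just one product, it can be applied after embedding a
category in a compact closed one. In this way we extend Houston's theorem to traced
symmetric monoidal categories (Corollary~\ref{traced}). We also use it to find all
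the compact closed categories with binary products. Up to splitting idempotents, each
is assembled from a semi-additive compact closed category and a lattice-ordered
abelian group (Theorem~\ref{class}), though not always as their cartesian product.

The idea of the proof is easiest to see for vector spaces. If $S=\bigoplus A_i$, then
maps $g_i:X\to S$ can be spliced into a single map $\Phi(g_i)_i=\sum_i\iota_i\pi_ig_i$,
which takes its $i$th coordinate from $g_i$. This operation can be defined from the
coproduct $S$ and its dual alone, without sums, zeros or projections. One instance of
it is the comultiplication $I\to I+I$ of Garner and Sch\"appi, whose counit comes from
a zero object. We go in the other direction. We show that $\Phi$ is a decomposition
operation in the sense of universal algebra \cite{MMT}, and then \emph{construct} the
zero maps by splicing together maps each of which lands in the wrong summand.

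Section~\ref{s-back} fixes terminology, \S\ref{s-main} proves the main theorem, and
\S\ref{s-class} gives the classification.

\section{Background}\label{s-back}
A map $z$ is \emph{constant} if $zf=zf'$ for all parallel $f,f'$ into its domain, and
\emph{coconstant} if the dual condition holds. It is a \emph{zero map} if it is both.
Any composite with a zero map as a factor is a zero map. In a category with a zero
object, the zero maps are the usual ones. We use Karvonen's notion of biproduct,
which makes sense in any category, in the following form (see \cite[\S3]{Karvonen}).

\begin{definition}
A \emph{biproduct} of $(A_j)_{j\in J}$ is an object $S$ with a coproduct cocone
$(\iota_j:A_j\to S)$ and a product cone $(\pi_j:S\to A_j)$, such that $\pi_j\iota_j=1$
and $\pi_j\iota_i$ is a zero map for $i\ne j$. A coproduct or product \emph{is a
biproduct} if it extends to such a structure.
\end{definition}

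The definition is self-dual, and for $J=\emptyset$ it describes a zero object. A
category with finite biproducts is enriched in commutative monoids, and functors
that preserve finite biproducts are additive. A \emph{$J$th power} $Y^J$ is a product
of $J$ copies of $Y$.

We suppress the associativity and unit isomorphisms of a monoidal category. A
\emph{dual} of $S$ is an object $S^*$ with maps $\eta:I\to S\tn S^*$ and
$\varepsilon:S^*\tn S\to I$ that satisfy the triangle identities. It gives adjunctions
\[
  S^*\tn{-}\;\dashv\;S\tn{-}\qquad\text{and}\qquad{-}\tn S\;\dashv\;{-}\tn S^*.
\]
The other handedness is covered by reversing the tensor. A \emph{compact closed}
category is a symmetric monoidal category in which every object has a dual \cite{KL}.
It is equivalent to its opposite by $S\mapsto S^*$.

\section{Main Result}\label{s-main}
\begin{theorem}\label{main}
Let $\C$ be a monoidal category in which every object has a dual. A product or
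coproduct of a family $(A_j)_{j\in J}$ in $\C$ is a biproduct if and only if the
family is linked.
\end{theorem}

\noindent The tensor product plays little part, and the theorem will follow from a
statement about functors.

\begin{propn}\label{prop}
Let $(R_j:\B\to\C)_{j\in J}$ be functors with a pointwise coproduct
$(\iota_j:R_j\Rightarrow R)$, and suppose that there is a natural transformation
$R_i\Rightarrow R_j$ for all $i,j$. Suppose also that either
\begin{itemize}
\item[\textup{(A)}] $R$ has a left adjoint, or
\item[\textup{(B)}] $\B$ has $J$th powers and $R$ preserves them.
\end{itemize}
Then the coproduct $RY=\coprod_jR_jY$ is a biproduct for every $Y\in\B$.
\end{propn}

There is nothing to prove if $J$ has one element. If $J$ is empty then every $RY$ is
initial. Under (B), the object $R1$ is also terminal. Under (A), with left adjoint
$L$, every map $X\to RY$ is the unit $X\to RLX$ followed by the unique map
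$RLX\to RY$, so $RY$ is terminal.

Assume now that $J$ has at least two elements, and fix $Y$. Choose natural
transformations $h_{ij}:R_i\Rightarrow R_j$ with $h_{jj}=1$. Define
$r_j:R\Rightarrow R_j$ by $r_j\iota_i=h_{ij}$, and put $e_j=\iota_jr_j$. These are
natural, and $e_j\iota_j=\iota_j$. For a family $\gamma=(\gamma_i:Z\to Y)_{i\in J}$, let
\[
  \Delta\gamma=\coprod_iR_i\gamma_i:RZ\to RY.
\]
Note that $\Delta(\gamma_iw)_i=\Delta\gamma\circ Rw$ for every map $w$ into $Z$. The
hypotheses (A) and (B) are used only in the first lemma.

\begin{lemma}\label{l-phi}
\begin{enumerate}
\item[\textup{(a)}] Every family of maps $g_k:X\to RY$, indexed by $J\times J$, by $J$
or by a two-element set, can be written as $g_k=R\gamma_k\circ u$ for some $u:X\to RZ$
and $\gamma_k:Z\to Y$.
\item[\textup{(b)}] There are functions $\Phi:\C(X,RY)^J\to\C(X,RY)$, natural in $X$,
such that
\begin{equation}\label{phi}
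  \Phi(R\gamma_i\circ u)_i=\Delta\gamma\circ u
\end{equation}
for all $u:X\to RZ$ and $\gamma_i:Z\to Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose (A), and let $u_0:X\to RLX$ be the unit. For (a), take $u=u_0$ and let
$\gamma_k$ be the transpose $\bar g_k$ of $g_k$. For (b), put
$\Phi(g_i)_i=\Delta(\bar g_i)_i\circ u_0$. If $g_i=R\gamma_i\circ u$ then
$\bar g_i=\gamma_i\bar u$, so
$\Phi(g_i)_i=\Delta\gamma\circ R\bar u\circ u_0=\Delta\gamma\circ u$.

Suppose (B). For (a) with index set $J\times J$, take $Z=(Y^J)^J$ and let the
$\gamma_k$ be the projections. The other two cases follow by repeating members of the
family. For (b), let $\mathrm{pr}_i:Y^J\to Y$ be the projections, and put
$\Phi(g_i)_i=\Delta\mathrm{pr}\circ\langle g_i\rangle_i$, where
$\langle g_i\rangle_i:X\to R(Y^J)$ is the induced map. If $g_i=R\gamma_i\circ u$ then
$\langle g_i\rangle_i=R\langle\gamma_i\rangle_i\circ u$, which gives (\ref{phi}).

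In both cases naturality in $X$ follows from (a) and (\ref{phi}).
\end{proof}

\begin{lemma}\label{l-dec}
\begin{enumerate}
\item[\textup{(a)}] If all the maps $g_i:X\to RY$ factor through the same injection
$\iota_j$, then $\Phi(g_i)_i=g_j$.
\item[\textup{(b)}] For any maps $g_{ik}:X\to RY$, we have
$\Phi\bigl(\Phi(g_{ik})_k\bigr)_i=\Phi(g_{ii})_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Write $g_i=R\gamma_i\circ u$. Since $g_i=e_jg_i$ and $e_j$ is natural, we also have
$g_i=R\gamma_i\circ e_ju$. Hence
\[
  \Phi(g_i)_i=\Delta\gamma\circ\iota_jr_ju=\iota_j\circ R_j\gamma_j\circ r_ju
  =R\gamma_j\circ e_ju=g_j.
\]

(b) By Lemma~\ref{l-phi}(a) and naturality of $\Phi$, we may assume that $X=RZ$ and
$g_{ik}=R\gamma_{ik}$. It is enough to compare the two sides after composing with each
$\iota_j:R_jZ\to RZ$. All the maps $g_{ik}\iota_j$ factor through $\iota_j$, so by
naturality and (a) both sides become $g_{jj}\iota_j$.
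\end{proof}

The next lemma takes the place of a zero object.

\begin{lemma}\label{l-zero}
There are zero maps $z_j:R_jY\to R_jY$ such that
\begin{equation}\label{agree}
  \iota_jz_jf=\iota_kz_kf'
\end{equation}
for all $j,k\in J$ and all $f:X\to R_jY$, $f':X\to R_kY$.
\end{lemma}
\begin{proof}
Choose a function $\sigma:J\to J$ without fixed points, and let
\[
  \zeta=\Phi(e_{\sigma i})_i:RY\to RY.
\]
We claim that $\zeta$ is constant. Given $g,g':X\to RY$, put $g_{ii}=e_{\sigma i}g'$,
and $g_{ik}=e_{\sigma i}g$ for $k\ne i$. For fixed $i$ the maps $g_{ik}$ all factor
through $\iota_{\sigma i}$. Since $\sigma i\ne i$, Lemma~\ref{l-dec}(a) gives
$\Phi(g_{ik})_k=e_{\sigma i}g$. By Lemma~\ref{l-dec}(b), then,
\[
  \zeta g=\Phi(e_{\sigma i}g)_i=\Phi\bigl(\Phi(g_{ik})_k\bigr)_i
  =\Phi(e_{\sigma i}g')_i=\zeta g'.
\]

It follows that $z_j=r_j\zeta\iota_j$ is constant. So is $\omega=\coprod_jz_j:RY\to RY$.
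Indeed, by Lemma~\ref{l-phi}(a) it suffices to show that
$\omega\circ R\gamma=\omega\circ R\gamma'$ for all $\gamma,\gamma':Z\to Y$, and on the
$j$th summand this reads $\iota_jz_j\circ R_j\gamma=\iota_jz_j\circ R_j\gamma'$.
Equation (\ref{agree}) now follows, since it says that $\omega\iota_jf=\omega\iota_kf'$.

Finally we show that $z_j$ is coconstant. Let $v,v':R_jY\to W$. Define $c,c':RY\to W$
by $c\iota_j=v$, $c'\iota_j=v'$, and $c\iota_i=c'\iota_i=vh_{ij}$ for $i\ne j$. Take any
$k\ne j$. By (\ref{agree}) we have $\iota_jz_j=\iota_kz_kh_{jk}$, and so
\[
  vz_j=c\iota_kz_kh_{jk}=c'\iota_kz_kh_{jk}=v'z_j. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Define $\pi_j:RY\to R_jY$ by $\pi_j\iota_j=1$ and $\pi_j\iota_i=z_jh_{ij}$ for $i\ne j$.
The latter are zero maps, so it remains to show that $(\pi_j)$ is a product cone. We
first check that
\begin{equation}\label{two}
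  \pi_j\circ\Phi(g_i)_i=\pi_jg_j
  \qquad\text{and}\qquad
  \Phi(\iota_i\pi_i)_i=1_{RY}.
\end{equation}
For the first equation, write $g_i=R\gamma_i\circ u$. It suffices to prove
$\pi_j\circ\Delta\gamma=\pi_j\circ R\gamma_j$, which on the $k$th summand reads
$\pi_j\iota_k\circ R_k\gamma_k=\pi_j\iota_k\circ R_k\gamma_j$. This is trivial for
$k=j$, and holds for $k\ne j$ because $\pi_j\iota_k$ is constant.

For the second, compose with $\iota_k$. The map $\iota_i\pi_i\iota_k$ is $\iota_k$ if
$i=k$. Otherwise it is $\iota_iz_ih_{ki}$, which equals $\iota_kz_k$ by (\ref{agree}).
So Lemma~\ref{l-dec}(a) gives $\Phi(\iota_i\pi_i\iota_k)_i=\iota_k$, as required.

By (\ref{two}) and naturality of $\Phi$, the function
$(f_i)_i\mapsto\Phi(\iota_if_i)_i$ is inverse to the function
$\C(X,RY)\to\prod_i\C(X,R_iY)$ induced by the $\pi_i$.
\end{proof}

\begin{cor}\label{mon}
In a monoidal category, let $S$ be the coproduct of a linked family $(A_j)_{j\in J}$,
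and suppose that every functor ${-}\tn Y$ preserves this coproduct. If $S$ has a dual,
or if $J$th powers exist and are preserved by $S\tn{-}$, then
$S\tn Y=\coprod_jA_j\tn Y$ is a biproduct for every $Y$. In particular $S$ is a
biproduct.
\end{cor}
\begin{proof}
Apply Proposition~\ref{prop} with $R_j=A_j\tn{-}$ and $R=S\tn{-}$.
\end{proof}

The nullary and binary cases of the corollary together give Proposition~2 of
\cite{Houston}. Applied to $0$ and $I+I$, it gives a zero object and biproducts $Y+Y$,
which is the substance of the sufficiency half of the criterion in \cite{GS}.

\begin{proof}[Proof of Theorem~\ref{main}]
A biproduct supplies maps $\pi_j\iota_i:A_i\to A_j$, so its family is linked.
Conversely, every functor ${-}\tn Y$ has a right adjoint and so preserves coproducts.
Thus Corollary~\ref{mon} applies to any coproduct of a linked family. For products,
reverse both the arrows and the tensor. This exchanges $\eta$ with $\varepsilon$, so
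every object still has a dual.
\end{proof}

\begin{cor}\label{traced}
In a traced symmetric monoidal category, a product or coproduct that is preserved by
every functor ${-}\tn Y$ is a biproduct if and only if its family is linked. In
particular, a traced symmetric monoidal category has finite biproducts if it has
finite products, or finite coproducts, preserved by tensoring.
\end{cor}
\begin{proof}
Joyal, Street and Verity \cite{JSV} embed such a category $\C$ in a compact closed
category $\Int\C$. Its objects are pairs $(X,U)$, and its maps $(X,U)\to(Y,V)$ are the
maps $X\tn V\to Y\tn U$ of $\C$. The functor $N:X\mapsto(X,I)$ is full and faithful,
and there are isomorphisms
\[
  \Int\C(NX,(Y,V))\cong\C(X\tn V,Y),\qquad \Int\C((Y,V),NX)\cong\C(Y,X\tn V),
\]
natural in $X$. Hence $N$ preserves every product or coproduct that is preserved by
tensoring. If the family is linked, its image is a biproduct by Theorem~\ref{main}.
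A full and faithful functor reflects products, coproducts and zero maps, so we have a
biproduct in $\C$.

For the last statement, the empty family is linked, so there is a zero object, and
then every family is linked.
\end{proof}

\section{Categories with Binary Products}\label{s-class}
We now account for the products that are not biproducts. Categories in this section
are small. We assume that idempotents split, which costs little: the Karoubi envelope
of a compact closed category with binary products is again such a category. An ordered
abelian group $G$ is regarded as a compact closed category, with one map $g\to h$ when
$g\le h$.

\begin{definition}
Let $\D$ be a compact closed category with finite biproducts and split idempotents,
and let $G$ be a lattice-ordered abelian group. A \emph{convex grading} of $\D$ by $G$
is a family of full subcategories $(\D_g)_{g\in G}$ such that:
\begin{enumerate}
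\item[(G1)] for each $g$ there is an idempotent natural transformation
$p_g:1_\D\Rightarrow1_\D$ such that $\D_g$ consists of the objects at which $p_g$ is
the identity;
\item[(G2)] $I\in\D_0$, \ $\D_g\tn\D_h\subseteq\D_{g+h}$ \ and \ $\D_g^*\subseteq\D_{-g}$;
\item[(G3)] $\D_g\cap\D_k\subseteq\D_h$ whenever $g\le h\le k$.
\end{enumerate}
We write $\D[G]$ for the full subcategory of $\D\times G$ on the pairs $(V,g)$ with
$V\in\D_g$.
\end{definition}

\begin{theorem}\label{class}
Up to symmetric monoidal equivalence, the compact closed categories with binary
products and split idempotents are exactly the categories $\D[G]$ arising from convex
gradings.
\end{theorem}

\begin{proof}[Proof that $\D{[G]}$ is such a category]
It is compact closed by (G2). By naturality of $p_g$, the subcategory $\D_g$ is closed
under retracts and finite biproducts, and it contains the image $p_gV$ of $p_g$ at any
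object $V$. In particular, idempotents split in $\D[G]$.

Given $(V,g)$ and $(W,h)$, put $m=g\wedge h$. We claim that $(p_mV\oplus p_mW,m)$ is
their product. Let $(X,x)$ be an object. If $x\not\le m$ then it has neither a map to
the proposed product nor a cone over the two factors. If $x\le m$, then by naturality
every map $X\to V$ factors through $p_xV$. This object lies in
$\D_x\cap\D_g\subseteq\D_m$, so the map factors, necessarily uniquely, through $p_mV$.
The same holds for $W$, and the claim follows.
\end{proof}

For the converse, let $\C$ be compact closed with binary products and split
idempotents. By duality it has binary coproducts. Let $G$ be the poset reflection of
$\C$, and call the class $|A|\in G$ the \emph{level} of $A$. Thus $|A|\le|B|$ just when
there is a map $A\to B$. The tensor makes $G$ an ordered abelian group with
$-|A|=|A^*|$, and products and coproducts make it a lattice. We write $a,b,c$ for the
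levels of $A,B,C$, and $\C_g$ for the full subcategory of objects of level $g$.

By Theorem~\ref{main}, $\C_g$ has binary biproducts, so each of its objects has a zero
endomorphism. Splitting one gives an object $O_g$ of level $g$ whose identity is a zero
map. Hence $\C(X,O_g)$ is a singleton when $|X|\le g$, and $\C(O_g,X)$ is a singleton
when $g\le|X|$. In particular $\C_g$ has finite biproducts. The functors
$A\tn{-}:\C_g\to\C_{a+g}$ have adjoints, so they are additive. Also $O_g^*\cong O_{-g}$,
since $O_g^*$ has level $-g$ and only one endomorphism.

Call $f:X\to Y$ \emph{cartesian} if it induces a bijection $\C(Z,X)\to\C(Z,Y)$ whenever
$|Z|\le|X|$, and define \emph{cocartesian} dually. A cartesian map is monic, and it is
invertible if $|X|=|Y|$. Cartesian maps are closed under composition. They are also
closed under tensoring with an object $A$, because $\C(Z,A\tn X)\cong\C(A^*\tn Z,X)$,
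and hence under tensoring with each other. The dual statements hold for cocartesian
maps. Put
\[
  P_g=I\times O_g,\qquad Q_g=I+O_g,\qquad L_g=P_g\tn Q_g.
\]
The projection $s_g:P_g\to I$ is cartesian, and the injection $t_g:I\to Q_g$ is
cocartesian. Therefore $n_g=s_g\tn Q_g:L_g\to Q_g$ is cartesian and
$q_g=P_g\tn t_g:P_g\to L_g$ is cocartesian, and we have $n_gq_g=t_gs_g$. The level of
$L_g$ is $(0\wedge g)+(0\vee g)=g$. Since $P_g^*\cong Q_{-g}$, we have
$L_g^*\cong L_{-g}$. We identify $P_0$, $Q_0$ and $L_0$ with $I$.

As $|P_g\tn P_h|\le|P_{g+h}|$ and $|L_g\tn L_h|=|L_{g+h}|$, there are unique maps
$\nu_{g,h}:P_g\tn P_h\to P_{g+h}$ and $\mu_{g,h}:L_g\tn L_h\to L_{g+h}$ with
\[
  s_{g+h}\nu_{g,h}=s_g\tn s_h,\qquad \mu_{g,h}(q_g\tn q_h)=q_{g+h}\nu_{g,h}.
\]
The multiplication $\nu$ is associative, commutative and unital because the maps $s_g$
are monic. The same then holds for $\mu$, because tensor products of the maps $q_g$ are
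epic.

A \emph{scalar} is a map $\theta:I\to I$. Scalars commute, and they act on maps by
$\theta\cdot f=\theta\tn f$, compatibly with composition and tensor \cite{KL}. Say that
$\theta$ \emph{fixes} $f$ if $\theta\cdot f=f$, and that it fixes an object if it fixes
its identity. The next lemma says that $L_g$ is invertible relative to an idempotent
scalar. Campion \cite{Campion} finds the same behaviour in dualisable objects with
twisted-trivial braiding.

\begin{lemma}\label{l-theta}
There is a map $\beta_g:I\to L_g\tn L_{-g}$ with $\beta_g\mu_{g,-g}=1$. The scalar
$\theta_g=\mu_{g,-g}\beta_g$ is idempotent and fixes $L_g$.
\end{lemma}
\begin{proof}
Write $n=n_g\tn n_{-g}$, define $q$, $s$, $t$ likewise, and put $\mu=\mu_{g,-g}$. The
map $n$ is cartesian with domain of level $0$, so $t=n\beta_g$ for a unique $\beta_g$.
Since $\mu q=s$, we have $n\beta_g\mu q=ts=nq$. But $n$ is monic and $q$ is epic, so
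$\beta_g\mu=1$.

Hence $\theta_g$ is idempotent. It fixes $L_g\tn L_{-g}$, since
$\theta_g\cdot(\beta_g\mu)=\beta_g\theta_g\mu=1$. By a triangle identity, $L_g$ is a
retract of $L_g\tn L_{-g}\tn L_g$, so it too is fixed.
\end{proof}

\begin{definition}
Let $\E$ be the category with the same objects as $\C$ and with
\[
  \E(A,B)=\C(A,B\tn L_{a-b}).
\]
The composite of $f\in\E(A,B)$ and $f'\in\E(B,C)$ is
$(C\tn\mu_{b-c,a-b})(f'\tn L_{a-b})f$. The tensor product of two maps is formed in $\C$
and followed by a symmetry and $\mu$.
\end{definition}

This is the Kleisli construction for the graded commutative monoid $(L_g)$, and the
three laws for $\mu$ make $\E$ a symmetric monoidal category. It has the same scalars
as $\C$, acting in the same way. Each $\E(A,B)$ is a hom-set of $\C_a$, and hence a
commutative monoid. Composition and tensor are additive in each variable, because the
functors $X\tn{-}$ are additive.

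\begin{lemma}\label{l-K}
There is a strict symmetric monoidal functor $K:\C\to\E$ that is the identity on
objects and gives a bijection $\C(A,B)\to\E(A,B)$ whenever $a\le b$. It is additive on
each $\C_g$. In particular $\E$ is compact closed.
\end{lemma}
\begin{proof}
For $g\le0$ the map $t_g$ is invertible, hence so is $q_g$, and
$w_g=s_gq_g^{-1}:L_g\to I$ is cartesian. So for $a\le b$, composing with $B\tn w_{a-b}$
is a bijection $\E(A,B)\to\C(A,B)$, which is the identity when $a=b$. For $g,h\le0$ we
have $w_{g+h}\mu_{g,h}=w_g\tn w_h$, since both sides become $s_g\tn s_h$ on composing
with $q_g\tn q_h$. Thus the bijections respect composition and tensor, and their
inverses define $K$.
\end{proof}

\begin{lemma}\label{l-p}
For each $g$, the maps $\theta_{g-a}\cdot1_A$ form an idempotent natural transformation
$p_g:1_\E\Rightarrow1_\E$. Its component at $A$ splits through an object of level $g$,
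and is the identity if $a=g$.
\end{lemma}
\begin{proof}
Regard the identity of $L_g$ as a map $\alpha_g\in\E(L_g,I)$, and regard $\beta_g$ as a
map in $\E(I,L_g)$. In $\E$ we have $\alpha_g\beta_g=\theta_g$. The composite
$\beta_g\alpha_g$ is the map $(L_g\tn\mu_{-g,g})(\beta_g\tn L_g)$ of $\C$. The
associativity and unit laws give $L_g\tn\mu_{-g,g}=\mu_{g,-g}\tn L_g$, so
$\beta_g\alpha_g=\theta_g\tn L_g=1$. Therefore $\theta_{g-a}\cdot1_A$ splits through
$A\tn L_{g-a}$, which has level $g$. Clearly $\theta_0=1$.

Since $\theta_{a-b}$ fixes $L_{a-b}$, it fixes every map in $\E(A,B)$. Applied to
$\beta_g$, this gives $\theta_{-g}\theta_g=\theta_g$, and so by symmetry
$\theta_{-g}=\theta_g$. Applied to $\alpha_g\tn\alpha_h$, it gives
$\theta_{g+h}\theta_g\theta_h=\theta_g\theta_h$. So for $f\in\E(A,B)$,
\[
  \theta_{g-a}\cdot f=\theta_{g-a}\theta_{a-b}\cdot f
  =\theta_{g-b}\theta_{g-a}\theta_{a-b}\cdot f=\theta_{g-b}\theta_{g-a}\cdot f.
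\]
As $\theta_{b-a}$ also fixes $f$, the same calculation with $a$ and $b$ exchanged shows
that this equals $\theta_{g-b}\cdot f$. This proves naturality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}, concluded]
Obtain $\D$ from $\E$ by forming the category of matrices and then splitting
idempotents. It is symmetric monoidal, has finite biproducts, and contains $\E$ as a
full subcategory. Every object is a retract of a finite biproduct of objects of $\E$,
so $\D$ is compact closed. Each $p_g$ extends to an idempotent natural transformation
on $\D$. Define $\D_g$ by (G1).

We claim that $\D_g$ is the essential image of $\C_g$ under $K$. It contains that image
by Lemma~\ref{l-p}. Conversely, suppose that $V\in\D_g$ is a retract of
$A_1\oplus\dots\oplus A_n$. Then $V$ is also a retract of
$p_gA_1\oplus\dots\oplus p_gA_n$, whose summands lie in the image by Lemma~\ref{l-p}.
The image is closed under finite biproducts and retracts, because $K$ is full, faithful
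and additive on $\C_g$, and $\C_g$ has finite biproducts and split idempotents. This
proves the claim.

Condition (G2) follows, since $K$ is monoidal. For (G3), suppose that $g\le h\le k$ and
$V\cong KA\cong KB$, with $|A|=g$ and $|B|=k$. By Lemma~\ref{l-K} the isomorphism
$KA\to KB$ is $Kf$ for some $f:A\to B$. This map factors through $A+O_h$, which has
level $h$. So $V$ is a retract of an object of $\D_h$, and lies in $\D_h$.

Finally, the functor $\C\to\D[G]$ given by $A\mapsto(KA,|A|)$ is strong symmetric
monoidal. It is full and faithful by Lemma~\ref{l-K}, both hom-sets being empty when
$a\not\le b$. It is essentially surjective by the claim.
\end{proof}

\section{Final Remarks}
The examples at the end of \cite{Houston} have the form $\D\times G$, which is the case
$p_g=1$ of Theorem~\ref{class}. There are others. Let $\D$ be the category of
finite-dimensional $\Z$-graded vector spaces, and let $\D_n$ consist of those
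concentrated in degree $n$. In $\D[\Z]$, a line $X$ in degree $1$ is an invertible
object, and the projection $I\times X\to I$ is an isomorphism. Consider a strong
monoidal functor that preserves binary products, from $\D[\Z]$ to a compact closed
category with finite biproducts. It must send $X$ to a zero object, so its codomain is
trivial. Since $\D[\Z]$ is not a preorder, it is therefore not the cartesian product of
a semi-additive compact closed category and an ordered group.

These examples disappear when infinite products are present. If a compact closed
category has all products indexed by $\Z$, then for each level $a$ the set
$\{na:n\in\Z\}$ has a greatest lower bound $m$. The set is invariant under adding $a$,
so $m+a=m$ and $a=0$. Thus every family is linked, and every product in the category
is a biproduct.

Lastly, Theorem~\ref{main} also holds in a monoidal $\infty$-category $\C$ in which
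every object has a dual, in the sense that a coproduct $S$ of a linked family is also
its product. For a space $T$, let $\C_T$ be the ordinary category whose hom-sets are
the sets of homotopy classes $[T,\Map(X,Y)]$. It is monoidal with duals, and $S$ is a
coproduct in it, so $S$ is a biproduct there. The projections $\pi_j$ of
\S\ref{s-main} are built from $\eta$, $\varepsilon$, the $\iota_i$ and the $h_{ij}$ by
composing, tensoring and copairing. These operations are preserved by the evident
functor from the homotopy category of $\C$ to $\C_T$, so the same projections serve
for all $T$. Hence $\Map(X,S)\to\prod_j\Map(X,A_j)$ induces a bijection on $[T,{-}]$
for every $T$, and is an equivalence.

\end{document}
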